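# Anomalous diffusion limit of the Vlasov–Poisson–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear Boltzmann equation with a heavy-tailed equilibrium when the acceleration field is generated by the particles through Poisson's equation. Its approximation by a fractional drift-diffusion-Poisson system had only been derived formally. We prove it in every dimension $d\ge2$ and for every order $\alpha\in(0,2)$, for initial data that are neither small nor close to local equilibrium. The density converges uniformly, at an algebraic rate, as long as the limit is regular. For repulsive forces and a nonnegative scalar mobility, the kinetic solution is global and the convergence is uniform on $[0,\infty)$.

## 1. Introduction and main results

### 1.1 Introduction

We are interested in the limit $\varepsilon\to0$ of the nonlinear system
$$
\begin{cases}
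\varepsilon^{\alpha-1}\partial_tf_\varepsilon+v\cdot\nabla_xf_\varepsilon+\varepsilon^{\alpha-2}E_\varepsilon\cdot\nabla_vf_\varepsilon=\varepsilon^{-1}Q(f_\varepsilon),\qquad f_\varepsilon|_{t=0}=f^{in},\\[2pt]
E_\varepsilon=A\nabla\Delta^{-1}\rho_\varepsilon,\qquad \rho_\varepsilon=\int f_\varepsilon\,dv,
\end{cases}\tag{1.1}
$$
where $x,v\in\mathbb R^d$, $d\ge2$, and
$$Q(f)(v)=\int\sigma(v,v')\big[M(v)f(v')-M(v')f(v)\big]dv'.$$
The equilibrium $M$ decays like $|v|^{-d-\alpha}$ with $0<\alpha<2$. The constant matrix $A$ is arbitrary: $A=I$ gives the electrostatic force, $A=-I$ the gravitational force, and a quarter turn of the plane the Biot–Savart law.

Without a field, the limit is a fractional heat equation [MMM, Me, JKO, BM]. Drift terms were obtained from a biased collision operator in [AS], and from a given force in a fractional Fokker–Planck equation in [AC]. The closest work is that of Aceves-Sánchez and Mellet [AM], who introduced the scaling (1.1). They prove weak convergence when the field is a *given* Lipschitz function and $1\le\alpha<2$. They set aside the coupling with Poisson's equation and leave the range $\alpha<1$ open. Achleitner, Jüngel and Yamamoto [AJY, Appendix B] later derived the coupled limit formally. To our knowledge it has not been proved for any $\alpha<2$.

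When $M$ is a Maxwellian, limits of this kind rest on the free energy. See [MT] for the Boltzmann–Poisson system and [GNPS, Bl] for the Fokker–Planck case. Here the kinetic energy of $M$ is infinite and no such functional is known. The weighted $L^2$ estimate of [AM] requires a Lipschitz bound on the field, which for (1.1) is part of what has to be proved. That estimate also breaks down when $\alpha<1$, since a particle then gains a velocity $\varepsilon^{\alpha-1}\gg1$ between collisions.

We replace these tools by a maximum principle for the density. It solves a renewal equation with a positive kernel, and we establish two facts about this kernel.

- Its mass is $1+O(\varepsilon^\alpha)$ up to logarithms, however large the velocities produced by the field.
- At distance $r$ it dominates $\varepsilon^\alpha r^{-d-\alpha}$.

Together they control the supremum of the density by its local averages. Weak convergence with a rate therefore implies uniform convergence, which provides the bound on the field.

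This use of long jumps is a kinetic version of the pointwise inequalities of Córdoba–Córdoba and Constantin–Vicol [CC, CV]. We also use Doeblin's regeneration argument, a change of variables along characteristics as in [BD], the auxiliary test function of [Me, AM], and an $\dot H^{-1}$ estimate in the manner of Brenier [Br].

### 1.2 Assumptions

The equilibrium $M\in C^1$ is positive and even, with $\int M\,dv=1$. For some $\gamma>0$ and $0<\theta<2-\alpha$,
$$|\nabla M|\le CM,\qquad \big|M(v)-\gamma|v|^{-d-\alpha}\big|\le C|v|^{-d-\alpha-\theta}\quad(v\neq0).\tag{1.2}$$
In particular $M$ is comparable to $\langle v\rangle^{-d-\alpha}$, where $\langle v\rangle=(1+|v|^2)^{1/2}$. The cross section $\sigma\in C^1$ is symmetric and, for some $\nu_0$,
$$0<\nu_1\le\sigma\le\nu_2,\qquad |\sigma(v,v')-\nu_0|+|\nabla_v\sigma(v,v')|\le\frac{C}{1+|v|+|v'|}.\tag{1.3}$$
The initial datum $f^{in}\in C^1$ is nonnegative and
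$$f^{in}+|\nabla_{x,v}f^{in}|\le n_0(x)M(v)\quad\text{for some } n_0\in L^1\cap L^\infty.\tag{1.4}$$
Compared with [AM], we require a rate in the tail of $M$, decay of $\nabla_v\sigma$ in both variables, and more regular data.

### 1.3 Main results

For $e\in\mathbb R^d$, let $F(v,e)$ be the probability density solving $Q(F)=e\cdot\nabla_vF$ (Lemma 2.1). Set
$$b(v)=\int(\sigma(v,v')-\nu_0)(v'-v)M(v')\,dv',\qquad j(e)=\int b(v)F(v,e)\,dv.$$
The limiting system is
$$\partial_t\rho+\kappa(-\Delta)^{\alpha/2}\rho+\nabla\cdot(\rho\,\mu(E))=0,\qquad E=A\nabla\Delta^{-1}\rho,\qquad\rho|_{t=0}=\rho^{in}:=\int f^{in}dv,\tag{1.5}$$
where
$$\kappa=\gamma\nu_0^{1-\alpha}\int\frac{w_1^2}{1+w_1^2}\frac{dw}{|w|^{d+\alpha}},\qquad
\nu_0\,\mu(E)=\begin{cases}E&\text{if }\alpha<1,\\ E+j(E)&\text{if }\alpha=1,\\ E+j'(0)E&\text{if }\alpha>1.\end{cases}$$
For $\alpha\ge1$ these agree with the expressions found in [AM], as one sees by testing the equations for $F$ and $\lambda$ against $v$. Namely, $\mu(E)=\int v(F-M)\,dv$ if $\alpha=1$. If $\alpha>1$, then $\mu(E)=\int v\,(E\cdot\lambda)\,dv$, where $Q(\lambda)=\nabla M$ and $\int\lambda\,dv=0$.

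Let $0<T\le\infty$. A nonnegative weak solution of (1.5) is called *regular on $[0,T)$* if
$$\rho\in L^\infty(0,T;L^1\cap C^{1/2}),\qquad \|\rho(t)\|_\infty\le C(1+t)^{-q}\ \text{ for some }q>1.$$
The second condition is void when $T<\infty$. By Proposition 2.2, (1.5) has a maximal solution on some interval $[0,T^*)$, and it is regular on $[0,T)$ for every $T<T^*$.

**Theorem 1.1.** *Let $d\ge2$, $\alpha\in(0,2)$, and assume (1.2)–(1.4). There is $\beta>0$, depending only on $d,\alpha,\theta$, with the following property. If $\rho$ is a regular solution of (1.5) on $[0,T)$, $0<T\le\infty$, then for all small $\varepsilon$ the system (1.1) has a unique strong solution on $[0,T)$, and*
$$\sup_{0\le t<T}\|\rho_\varepsilon(t)-\rho(t)\|_{L^\infty(\mathbb R^d)}\le\varepsilon^\beta .$$

Strong solutions are defined in Section 3.1. In the repulsive case no hypothesis on the limit is needed.

**Theorem 1.2.** *Assume in addition that $\mu(Ay)=c_0y+\Omega y$ for all $y\in\mathbb R^d$, with $c_0\ge0$ and $\Omega$ skew-symmetric. Then the solution of (1.5) is regular on $[0,\infty)$. Hence, for every datum satisfying (1.4) and all small $\varepsilon$, the solution of (1.1) is global and $\|\rho_\varepsilon-\rho\|_{L^\infty((0,\infty)\times\mathbb R^d)}\le\varepsilon^\beta$.*

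This applies to the electrostatic and Biot–Savart fields in each of the following cases:

- $\alpha<1$ and $\sigma$ is arbitrary;
- $\sigma$ is constant and $\alpha$ is arbitrary;
- $\alpha>1$, $\sigma$ depends only on $|v|,|v'|$, and $M$ is radially nonincreasing (then $\lambda=-\nabla M/\nu$, with $\nu$ the collision frequency).

The last result describes the velocities. When $\alpha<1$ they are of size $\varepsilon^{\alpha-1}$ and point along the field.

**Theorem 1.3.** *Under the hypotheses of Theorem 1.1, the following holds.*

*(i) For every $t_*>0$, $f_\varepsilon$ converges in $L^\infty((t_*,T)\times\mathbb R^d_x;L^1(\mathbb R^d_v))$. The limit is $\rho M$ if $\alpha>1$, and $\rho F(v,E)$ if $\alpha=1$.*

*(ii) If $\alpha<1$, then for every $\psi\in C_c((0,T)\times\mathbb R^{2d})$,*
$$\iiint f_\varepsilon\,\psi(t,x,\varepsilon^{1-\alpha}v)\,dv\,dx\,dt\to\iint\rho\int_0^\infty\nu_0e^{-\nu_0z}\psi(t,x,zE)\,dz\,dx\,dt.$$

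**Remark 1.4.** The exponent $\beta$ given by the proof is small, and we do not claim that it is optimal. For attractive forces $T^*$ can be finite [LRZ], and we prove nothing past that time. Fields with the same regularity as the density, as in the quasi-geostrophic equation, are not covered.

### 1.4 Notations and organization of the paper

We set
$$\tau=\varepsilon^\alpha,\qquad\delta=\varepsilon^{\alpha-1}=\tau/\varepsilon,\qquad Z=\log^2(1/\varepsilon),$$
and $\varepsilon$ is always small. The letter $\ell$ denotes any quantity of the form $CZ^C$. Note that $e^{-cZ}$ is smaller than every power of $\varepsilon$.

We write $\rho_g=\int g\,dv$ and $Q(g)=K(g)-\nu g$, where $\nu(v)=\int\sigma(v,v')M(v')dv'$. The adjoint of $Q$ is
$$Q^*\xi(v)=\int\sigma(v,v')M(v')(\xi(v')-\xi(v))\,dv'.$$
The operator $Q^\flat$ has cross section $\sigma^\flat=\sigma-\nu_0$, so that $Q(g)=\nu_0(\rho_gM-g)+Q^\flat g$. By (1.3),
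$$|\sigma^\flat(v,v')|\,(1+|v-v'|)\le C,\qquad |b|+|\nabla b|\le C.\tag{1.6}$$
Finally, $\eta_r=r^{-d}\eta(\cdot/r)$, where $\eta$ is a smooth probability density supported in the unit ball.

Section 2 concerns $F$ and the limiting system. The a priori estimates, including the maximum principle, are in Section 3. Theorem 1.1 is proved in Section 4, and the other two theorems in Section 5.

## 2. The modified equilibrium and the limiting system

### 2.1 The function $F$ and a corrector

Part (i) below is essentially contained in [Po, AM].

**Lemma 2.1.** *For each $e$ there is a unique probability density with $Q(F)=e\cdot\nabla_vF$, and $F(\cdot,0)=M$. For $e,e'$ in a bounded set:*

*(i) $F+|\nabla_vF|\le CM$ and $\|F(\cdot,e)-F(\cdot,e')\|_1\le C|e-e'|$.*

*(ii) There is $\xi(v,e)$, of class $C^1$ in $v$, such that*
$$e\cdot\nabla_v\xi+Q^*\xi=j(e)-b,\qquad|\xi|+|\nabla_v\xi|\le C,\qquad|\xi(v,e)-\xi(v,e')|\le C|e-e'|.$$

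*(iii) $j$ is of class $C^{1,1}$ and $j(0)=0$.*

*Proof.* The Markov process generated by $\mathcal G_e=e\cdot\nabla_v+Q^*$ is resampled from $M$ at rate at least $\nu_1$. Its semigroup therefore contracts, at the exponential rate $\nu_1$, both the oscillation of bounded functions and the total variation of measures of zero mass. This gives $F$, and a bounded solution
$$\xi=\int_0^\infty e^{z\mathcal G_e}(b-j(e))\,dz,$$
from which we subtract its value at $v=0$. Integrating along lines,
$$F(v)=\int_0^\infty e^{-\int_0^z\nu(v-es)ds}K(F)(v-ez)\,dz.$$
We have $K(F)+|\nabla K(F)|\le CM$ and $M(v-w)\le C\langle w\rangle^{d+\alpha}M(v)$, so $F+|\nabla_vF|\le CM$. The analogous formula for $\xi$, together with (1.6), bounds $\nabla_v\xi$.

Let primes refer to $e'$. Then
$$(Q-e\cdot\nabla_v)(F-F')=(e-e')\cdot\nabla_vF',\qquad\mathcal G_e(\xi-\xi')=j(e)-j(e')-(e-e')\cdot\nabla_v\xi'.$$
The contraction properties give both Lipschitz bounds. Integrating the second identity against $F$, we get
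$$j(e)-j(e')=\int (e-e')\cdot\nabla_v\xi'\,F'\,dv+O(|e-e'|^2),$$
so $j\in C^{1,1}$. Finally $j(0)=\int bM\,dv=0$ by the symmetry of $\sigma$. ∎

### 2.2 The limiting system

We use the classical potential estimates (see [MB, Chapter 4]). For $0<s\le1/2$,
$$\begin{aligned}
&\|\nabla\Delta^{-1}n\|_\infty\le C\|n\|_1^{1/d}\|n\|_\infty^{1-1/d},\qquad[\nabla^2\Delta^{-1}n]_{C^{1/2}}\le C[n]_{C^{1/2}},\\
&\|\nabla^2\Delta^{-1}n\|_\infty\le C\big(\|n\|_\infty\log(1/s)+s^{1/2}[n]_{C^{1/2}}+s^d\|n\|_1\big).
\end{aligned}\tag{2.1}$$
For a regular solution, the choice $s=(2+t)^{-2q}$ shows that $\|\nabla E(t)\|_\infty$ is bounded and integrable on $[0,T)$.

The next statement is standard, at least for linear $\mu$ (compare [LRZ, SYK]).

**Proposition 2.2.** *System (1.5) has a unique maximal solution $\rho\in L^\infty_{loc}([0,T^*);L^1\cap C^{1/2})$. It is nonnegative, has constant mass, and can be continued as long as $\|\rho\|_{C^{1/2}}$ stays bounded.*

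*Proof.* Let $u\in L^\infty_tC^{1,1/2}_x$. The solution of
$$\partial_tn+\kappa(-\Delta)^{\alpha/2}n+\nabla\cdot(un)=0$$
is given by the Feynman–Kac formula along the flow of $u$ with additive stable noise. It preserves sign and mass. Two trajectories driven by the same noise separate at rate at most $\|\nabla u\|_\infty$, so $N=\|n\|_{C^{1/2}}$ satisfies
$$N'\le C\big(\|\nabla u\|_\infty N+\|n\|_\infty[\nabla\cdot u]_{C^{1/2}}\big).\tag{2.2}$$
Take $u=\mu(A\nabla\Delta^{-1}\rho)$. By (2.1), (2.2) and Lemma 2.1(iii), the map $\rho\mapsto n$ preserves a ball of $L^\infty(0,T;L^1\cap C^{1/2})$ for small $T$. It is a contraction for the $L^\infty_t\dot H^{-1}$ distance, by the energy computation in Proposition 4.2 below, in which no remainder is then present. ∎

## 3. A priori estimates

In this section we drop the index $\varepsilon$. With $\mathcal D=\tau\partial_t+\varepsilon v\cdot\nabla_x+\delta E\cdot\nabla_v$, the kinetic equation reads $\mathcal Df=Q(f)$.

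### 3.1 Strong solutions and free flights

Let
$$\|f\|_X=\|f\|_{W^{1,1}}+\|(|f|+|\nabla_{x,v} f|)/M\|_\infty.$$
A *strong solution* is a solution $f\in C_tL^1$ which is $C^1$ in $(x,v)$ and locally bounded in time with values in $X$.

Fix $\varepsilon$. For a given field, differentiating the equation and using $|\nabla M|\le CM$ gives
$$\|f(t)\|_X\le\|f^{in}\|_X\exp\Big(C_\varepsilon\int_0^t(1+\|E\|_{W^{1,\infty}})\Big).$$
Conversely, (2.1) bounds the self-consistent field in $C^{1,1/2}$ by $C\|f\|_X$. Two such fields satisfy
$$\|(E_1-E_2)\cdot\nabla_vf\|_1\le C\|f\|_X\|\rho_1-\rho_2\|_1,$$
because $\int|\nabla_vf|dv\in L^1\cap L^\infty$. Picard's iteration thus converges in $L^1$ for short times. Hence (1.1) has a unique strong solution, which is nonnegative, has constant mass, and exists as long as $\|E\|_{W^{1,\infty}}$ is bounded.

For the rest of the section we assume that, on an interval $[0,T]$,
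$$\|E\|_\infty+\|\rho\|_\infty\le B,\qquad\|\nabla_xE\|_\infty\le Z.\tag{H}$$
Constants may depend on $B$, but **not on $T$**. We denote by $L\le Z$ a bound for $|\nabla_xE|$ on the time interval under consideration, and we set $\omega=\tau LZ^2$.

The characteristic through $(t,x,v)$, followed back to time $t-\tau z$, is $\Phi_z=(Y_z,V_z)$, where
$$Y_z=x-\varepsilon zv+\tau\int_0^z(z-s)E(t-\tau s,Y_s)\,ds,\qquad V_z=v-\delta\int_0^zE(t-\tau s,Y_s)\,ds.$$
For $z\le Z$, differentiation gives
$$\partial_xY_z=I+O(\omega),\quad\partial_vY_z=-\varepsilon z(I+O(\omega)),\quad\partial_xV_z=O(\delta LZ),\quad\partial_vV_z=I+O(\omega).\tag{3.1}$$
Write $K(f)=MH$, where $H=\int\sigma(v,v')f(v')dv'$ satisfies $|H|+|\nabla_vH|\le C\rho$. With $\Theta_z=\exp(-\int_0^z\nu(V_s)ds)\le e^{-\nu_1z}$, Duhamel's formula is
$$f(t)=\int_0^{z_1}\Theta_z\,(MH)(t-\tau z)\circ\Phi_z\,dz+\Theta_{z_1}f(t-\tau z_1)\circ\Phi_{z_1},\qquad 0\le z_1\le t/\tau.\tag{3.2}$$

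We will integrate over slightly tilted velocity fibres, using the norm
$$\|h\|_*=\sup\Big\{\int|h(y(v),v)|\,dv\ :\ y:\mathbb R^d\to\mathbb R^d,\ \operatorname{Lip}(y)\le2\varepsilon Z\Big\}.$$
We also set $\mathcal A_zh(x)=\int h\circ\Phi_z(x,v)\,dv$.

**Lemma 3.1.** *Let $0\le z\le\min(Z,t/\tau)$.*

*(i) If $|h(x,v)|\le w(v)$, then $\|h\circ\Phi_z\|_*\le2\|w\|_1$.*

*(ii) For each $x$ we have $\mathcal A_zh(x)=\int h(y(V),V)\mathcal J(V)\,dV$, where*
$$\mathcal J=1+O(\omega),\qquad y(V)=x-\varepsilon zV+O(\tau z^2),\qquad\nabla y=-\varepsilon z(I+O(\omega)).$$

*(iii) $\|\mathcal A_zQ^\flat h\|_\infty\le C(\varepsilon Z\|\nabla_xh\|_*+\omega\|h\|_*)$.*

*Proof.* Let $\operatorname{Lip}(y)\le2\varepsilon Z$. By (3.1), the map $v\mapsto V_z(y(v),v)$ differs from the identity by a map with Lipschitz constant $O(\omega)$. This gives (i). For fixed $x$, the change of variables $V=V_z(x,v)$ gives (ii).

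In (iii), replacing $\mathcal J$ by $1$ costs $C\omega\|h\|_*$. Exchanging $V$ and $V'$ in the loss term,
$$\int (Q^\flat h)(y(V),V)\,dV=\iint\sigma^\flat(V,V')M(V)\big[h(y(V),V')-h(y(V'),V')\big]dV'dV.$$
The bracket is at most
$$2\varepsilon Z|V-V'|\int_0^1\big|\nabla_xh\big(y(V'+s(V-V')),V'\big)\big|\,ds.$$
The factor $|V-V'|$ is absorbed by (1.6). For fixed $V$ and $s$, the map $V'\mapsto y(V'+s(V-V'))$ is admissible in $\|\cdot\|_*$, and (iii) follows. ∎

### 3.2 A rough Lipschitz bound

**Lemma 3.2.** *Under (H), $f+|\nabla_{x,v}f|\le\varepsilon^{-C}M$ on $[0,T]$.*

*Proof.* Since $M(V_z)\le C(1+\delta z)^{d+\alpha}M(v)$, formula (3.2) with $z_1=t/\tau$ gives $f\le\varepsilon^{-C}M$.

Let $\Gamma=\sup|\nabla_xH|$, which is finite, and let $\lambda_0=(\tau Z)^{1/2}$. Differentiating the equation, we find that $n=\varepsilon\lambda_0^{-1}|\nabla_xf|+|\nabla_vf|$ satisfies
$$(\mathcal D+\nu-\lambda_0)n\le C(1+\Gamma)M+Cf.$$
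As $\lambda_0\le\nu_1/2$, integration along characteristics gives
$$|\nabla_{x,v}f|\le\varepsilon^{-C}(1+\Gamma)M.\tag{3.3}$$

It remains to bound $\Gamma$. Insert (3.2), with $z_1=\min(Z,t/\tau)$, in $H(t,x,v_*)=\int\sigma(v_*,v)f\,dv$, and differentiate in $x_i$. If $t\le\tau Z$, the last term of (3.2) contributes at most $\ell(1+\delta)\le1/\varepsilon$, by (1.4), (3.1) and Lemma 3.1(i). If $t>\tau Z$, it contributes at most $e^{-\nu_1Z}\varepsilon^{-C}(1+\Gamma)$, by (3.3).

In the other term, a $v$-derivative integrates to zero. We may therefore replace $\partial_{x_i}$ by
$$\mathcal X=\partial_{x_i}+\frac1{\varepsilon(z+z_0)}\partial_{v_i},\qquad z_0\in(0,1).$$
By (3.1),
$$|\mathcal XY_z|\le \frac{z_0}{z+z_0}+C\omega,\qquad|\mathcal XV_s|\le \frac C{\varepsilon z_0}\quad(0\le s\le z).$$
Using $|\nabla M|\le CM$ and $\int M(V_z)dv\le2$, this term is bounded by
$$C\int_0^\infty e^{-\nu_1z}\Big[\frac{1+z}{\varepsilon z_0}+\Gamma\Big(\frac{z_0}{z+z_0}+\omega\Big)\Big]dz.$$
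Fixing $z_0$ small, independently of $\varepsilon$, we get $\Gamma\le C/\varepsilon+\Gamma/2$. We conclude with (3.3). ∎

### 3.3 The renewal kernel

Let $a=\nu_1/2$, and let $Q_a=K_a-\nu_a$ be the collision operator with cross section $\sigma-a\ge a$. Then
$$\mathcal Df=Q_a(f)-af+a\rho M.$$
Let $S(t,s)$ be the solution operator of $\mathcal Dg=Q_a(g)$, which is positive. For a function $\varphi(x)$, set
$$P_z\varphi=\int S(t,t-\tau z)(\varphi M)\,dv,$$
the time $t$ being understood. With $z_t=\min(Z,t/\tau)$, Duhamel's formula gives the renewal equation
$$\rho(t)=\int_0^{z_t}ae^{-az}P_z\rho(t-\tau z)\,dz+e^{-az_t}\int S(t,t-\tau z_t)f(t-\tau z_t)\,dv.\tag{3.4}$$

**Proposition 3.3.** *Assume (H) and let $0\le z\le z_t$. Then:*

*(a) $\|P_z1-1\|_\infty\le\ell\tau L$.*

*(b) $\|P_z\varphi-\varphi\|_\infty\le\ell\tau\|\varphi\|_{C^2}$.*

*(c) If $|g_0|+|\nabla_{x,v}g_0|\le M$, then $\|\int S(t,t-\tau z)g_0\,dv-\rho_{g_0}\|_\infty\le\ell\varepsilon^{\min(\alpha,1)}$.*

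*(d) If $\varphi\ge0$, $z\in[1/2,1]$ and $r\ge\varepsilon+\tau$, then $P_z\varphi\ge c\,\tau r^{-\alpha}\,\eta_r*\varphi$.*

*Proof.* For $0\le s\le z$, let $g(s)$ be the solution of $\mathcal Dg=Q_a(g)$ at time $t-\tau z+\tau s$, with $g(0)=g_0$ and $|g_0|+|\nabla g_0|\le CM$. Let $G$ be the solution with $G(0)=M$. Then $|g|\le CG$.

**Step 1: pointwise gradient bounds.** Let $N_x$ and $N_v$ be the suprema of $|\nabla_xg|/G$ and $|\nabla_vg|/G$ for $s\le z$. They are finite because $G\ge c_\varepsilon M$. Let $N_0=\sup|\nabla_xg_0|/M$. We have
$$\begin{aligned}(\mathcal D-Q_a)\partial_{x_i}g&=-\delta\,\partial_{x_i}E\cdot\nabla_vg,\\(\mathcal D+\nu_a)\nabla_vg&=\nabla_vK_a(g)-g\nabla\nu_a-\varepsilon\nabla_xg.\end{aligned}$$
The first equation and the positivity of $S$ give $N_x\le N_0+\delta LZN_v$.

In the second, $|\nabla_vK_a(g)|\le CM\rho_G\le CK_a(G)$, because $\sigma-a\ge a$. Since $(\mathcal D+\nu_a)G=K_a(G)$, the function $\big(C+(C+\varepsilon N_x)s\big)G$ is a supersolution. Hence $N_v\le CZ+\varepsilon ZN_x$. As $\varepsilon\delta LZ^2=\omega$ is small, we obtain
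$$|\nabla_vg|\le CZ\,G,\qquad|\nabla_xg|\le(N_0+C\delta LZ^2)\,G.\tag{3.5}$$

**Step 2: an inequality for the density.** Set $a'=\nu_0-a>0$, so that
$$(\mathcal D+a')g=a'\rho_gM+Q^\flat g.$$
Let $\varphi=\rho_{g_0}$ and $U(s)=\|\rho_g(s)-\varphi\|_\infty$. Integrate along characteristics and then in $v$. Lemma 3.1(ii) gives
$$U(s)\le(1+C\omega)\int_0^sa'e^{-a'(s-s')}U(s')\,ds'+C\Lambda,$$
$$\Lambda=\sup\big(\|\mathcal Ag_0-\varphi\|_\infty+\|\mathcal A(\varphi M)-\varphi\|_\infty+\|\mathcal AQ^\flat g\|_\infty\big).$$
Here the supremum is over all free flights within $[t-\tau z,t]$, with $g$ evaluated at the start of the flight. Since $\omega Z\le1$, Gronwall's lemma yields
$$\sup U\le CZ\Lambda.\tag{3.6}$$

**Step 3: proof of (a) and (c).** First take $g=G$, so that $\varphi=1$ and $N_0=0$. We have $(\mathcal D+a)G\le\nu_2\rho_GM$, so Lemma 3.1(i) gives $\|G\|_*\le C(1+\sup U)$. By Lemma 3.1(ii)–(iii) and (3.5),
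$$\Lambda\le C\omega+C(\varepsilon Z\cdot\delta LZ^2+\omega)\|G\|_*\le C\tau LZ^3(1+\sup U).$$
The possibly large factor $\delta$ has appeared only through $\varepsilon\delta=\tau$. Now (3.6) proves (a), and also
$$\|G\|_*\le C.\tag{3.7}$$

For general $g_0$, the first two terms of $\Lambda$ are at most
$$C\omega+C\int\min(1,\varepsilon Z|V|+\tau Z^2)M\,dV\le\ell\varepsilon^{\min(\alpha,1)}.$$
The third is at most $\ell(\varepsilon+\tau)$, by (3.5), (3.7) and Lemma 3.1(iii). This proves (c), and also (b) when $\alpha\le1$.

**Step 4: proof of (b) when $\alpha>1$.** Let $g_0=\varphi M$ with $\|\varphi\|_{C^2}\le1$. Since $M$ is even,
$$\|\mathcal A(\varphi M)-\varphi\|_\infty\le\ell\tau+C\int\min(1,\varepsilon^2Z^2|V|^2)M\,dV\le\ell\tau.$$
Moreover $Q^\flat g=Q^\flat(g-\varphi M)$. By Lemma 3.1(iii) and (3.6), it suffices to show that $h=\nabla_x(g-\varphi M)$ satisfies $\|h\|_*\le\ell\delta$.

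We first note that $|h_0|\le w(v)$ implies $\|Sh_0\|_*\le CZ\|w\|_1$ on our time interval. Indeed, the part of $Sh_0$ that has had no collision is controlled by Lemma 3.1(i). Its image under $K_a$ is at most $C\|w\|_1M$, so the remaining part is controlled by (3.7).

Now $h(0)=0$ and
$$(\mathcal D-Q_a)h=-\delta\nabla_xE\cdot\nabla_vg-(\varepsilon v\cdot\nabla_x+\delta E\cdot\nabla_v)(M\nabla\varphi).$$
By (3.5) and $\varepsilon\le\delta$, the right side is bounded by $\ell\delta G+C\delta\langle v\rangle M$. Since $\langle v\rangle M\in L^1$, Duhamel's formula gives $\|h\|_*\le\ell\delta$.

**Step 5: proof of (d).** Dropping the gain term, we have $P_z\varphi\ge e^{-\nu_2}\mathcal A_z(\varphi M)$. In Lemma 3.1(ii), $V\mapsto y(V)$ is a diffeomorphism of $\mathbb R^d$ whose Jacobian is at most $C\varepsilon^d$. If $|y(V)-x|\le r$, then $|V|\le Cr/\varepsilon$, so $M(V)\ge c(\varepsilon/r)^{d+\alpha}$. Hence
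$$P_z\varphi(x)\ge c\,\tau r^{-d-\alpha}\int_{|y-x|\le r}\varphi\,dy,$$
and (d) follows. ∎

### 3.4 The maximum principle

**Proposition 3.4.** *Assume (H) and let $r\ge\varepsilon+\tau$.*

*(i) Let $\varphi(t,x)$ satisfy $\|\varphi(t)\|_{C^2}+\|\partial_t\varphi(t)\|_\infty\le N$, with $N\ge1$, and set $u=\rho-\varphi$. Then, on $[0,T]\times\mathbb R^d$,*
$$\sup|u|\le\sup|\eta_r*u|+2\|u(0)\|_\infty+\ell\varepsilon^{\min(\alpha,1)}+\ell Nr^\alpha .$$

*(ii) Let $\tau Z<T_1\le T$. Let $U$ and $L$ be the suprema of $\rho$ and $|\nabla_xE|$ over the times $[T_1-\tau Z,T]$. For $t\in[T_1,T]$,*
$$\rho(t,x)\le U+\tau\big[\ell LU+\varepsilon-c\,r^{-\alpha}(U-Cr^{-d})\big].$$

*Proof.* Consider the last term of (3.4). If $t>\tau Z$, it is at most $e^{-aZ}\varepsilon^{-C}\le\tau\varepsilon$, by Lemma 3.2 and Proposition 3.3(a). If $t\le\tau Z$, it equals $e^{-az_t}(\rho^{in}+O(\ell\varepsilon^{\min(\alpha,1)}))$, by Proposition 3.3(c). Also $P_z\varphi(t-\tau z)=\varphi(t)+O(\ell\tau N)$, by Proposition 3.3(b). Therefore
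$$\Big|u(t)-\int_0^{z_t}ae^{-az}P_zu(t-\tau z)\,dz\Big|\le e^{-az_t}\iota+\ell\tau N,\qquad\iota:=\|u(0)\|_\infty+\ell\varepsilon^{\min(\alpha,1)}.$$

Let $U=\sup|u|\le B+N$ and $\bar U=\sup|\eta_r*u|\le U$. Write
$$\pm P_zu=U\,P_z1-P_z(U\mp u),\qquad U\mp u\ge0.$$
Parts (a) and (d) of Proposition 3.3 give
$$|u(t,x)|\le U-e^{-az_t}(U-\iota)-c\,\tau r^{-\alpha}(U-\bar U)\mathbf 1_{t\ge\tau}+\ell\tau N.$$
If $U\le2\iota$ there is nothing to prove. Otherwise, for $t<\tau$ we have $e^{-az_t}(U-\iota)\ge e^{-a}U/2$, while $\tau r^{-\alpha}\le1$. So for all $t$,
$$|u(t,x)|\le U-c\,\tau r^{-\alpha}(U-\bar U)+\ell\tau N.$$
Taking the supremum proves (i).

For (ii), apply the same decomposition directly to $\rho$ in (3.4), and use $\eta_r*\rho\le Cr^{-d}\|\rho^{in}\|_1$. ∎

## 4. Proof of Theorem 1.1

We restore the index $\varepsilon$, and $(\rho,E)$ now denotes the regular solution of (1.5). In Sections 4.1 and 4.2 we assume that $(\rho_\varepsilon,E_\varepsilon)$ satisfies (H) on an interval $[0,T']\subset[0,T)$. Hats denote Fourier transforms in $x$.

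### 4.1 The equation for the density

**Proposition 4.1.** *There are $\beta_1=\beta_1(d,\alpha,\theta)>0$ and functions $p(t,k)$, $\mathcal R(t,k)$, $J(t,x)$ such that*
$$\partial_t(\hat\rho_\varepsilon+p)+\kappa|k|^\alpha\hat\rho_\varepsilon+ik\cdot\big(\rho_\varepsilon\mu(E)+J\big)^\wedge=\mathcal R,$$
$$|J|\le C\rho_\varepsilon|E_\varepsilon-E|,\qquad|p|+|\mathcal R|\le C\varepsilon^{\beta_1}(|k|^{\alpha/2}+|k|^2).$$

*Proof.* The characteristic flow preserves Lebesgue measure, and $\varepsilon|v|\le\varepsilon|V_z|+B\tau z$. So (3.2), with $z_1=t/\tau$, gives
$$m:=\sup_t\iint(\varepsilon|v|)^{\alpha/2}(f_\varepsilon+\rho_\varepsilon M)\,dv\,dx\le C(\varepsilon^{\alpha/2}+\tau^{\alpha/2}).$$
In particular
$$(1+\delta^{-1})m\le C\varepsilon^{\beta_0},\qquad\beta_0=\min(\alpha^2/2,\,1-\alpha/2).\tag{4.1}$$

Let $\chi(v)=\nu_0/(\nu_0+i\varepsilon k\cdot v)$, the Fourier form of the test function of [Me]. It satisfies $|\chi|\le1$, $|\chi-1|\le C(\varepsilon|k||v|)^{\alpha/2}$ and
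$$\nabla\chi=-\frac{i\varepsilon k}{\nu_0}\chi^2,\qquad\chi(v')-\chi(v)=-\frac{i\varepsilon k\cdot(v'-v)}{\nu_0}\chi(v)\chi(v').$$
Multiply the equation for $\hat f_\varepsilon$ by $\chi/\tau$ and integrate in $v$:
$$\begin{aligned}\partial_t\!\int\!\chi\hat f_\varepsilon dv+\kappa_\varepsilon(k)\hat\rho_\varepsilon=-\frac{ik}{\nu_0}\cdot\Big[&\int\chi^2(E_\varepsilon f_\varepsilon)^\wedge dv\\&+\frac1\delta\iint\sigma^\flat\,(v'-v)M(v')\chi(v)\chi(v')\hat f_\varepsilon(v)\,dv'dv\Big].\end{aligned}$$
Since $M$ is even, (1.2) and the substitution $v=\nu_0w/(\varepsilon|k|)$ give
$$\kappa_\varepsilon(k)=\frac{\nu_0}{\tau}\int\frac{(\varepsilon k\cdot v)^2}{\nu_0^2+(\varepsilon k\cdot v)^2}M\,dv=\kappa|k|^\alpha+O(\varepsilon^\theta|k|^{\alpha+\theta}).$$
By (1.6) and (4.1), replacing $\chi$ by $1$ on the right side costs $C\varepsilon^{\beta_0}|k|^{1+\alpha/2}$. The bracket then becomes the Fourier transform of
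$$\rho_\varepsilon E_\varepsilon+\delta^{-1}\int bf_\varepsilon\,dv.\tag{4.2}$$

If $\alpha<1$, the second term of (4.2) is $O(\varepsilon^{1-\alpha})$ in $L^1$. The proposition follows with $p=\int(\chi-1)\hat f_\varepsilon dv$ and $J=\rho_\varepsilon(E_\varepsilon-E)/\nu_0$.

Now let $\alpha\ge1$, so that $\delta\le1$. Set $E^s=\eta_s*E$ with $s=\tau^{1/(d+2)}$. By (1.5), $|\partial_t\hat\rho|\le C(|k|+|k|^2)$, hence $\|\partial_tE^s\|_\infty\le Cs^{-d-1}$. Thus
$$\|E^s-E\|_\infty+\tau\|\partial_tE^s\|_\infty\le Cs.$$
Multiply the kinetic equation by $\Xi=\langle\varepsilon v\rangle^{-1}\xi(v,\delta E^s(t,x))$ and integrate in $v$. Lemma 2.1(ii) gives
$$\int bf_\varepsilon dv=j(\delta E^s)\rho_\varepsilon+\delta(E_\varepsilon-E^s)\cdot\int\nabla_v\xi\,f_\varepsilon dv-\tau\partial_tq_0-\nabla_x\cdot q_1+q_2,$$
where $q_0=\int\Xi f_\varepsilon dv$, $q_1=\int\varepsilon v\otimes\Xi\,f_\varepsilon dv$, and
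$$q_2=\int f_\varepsilon\big[(\tau\partial_t+\varepsilon v\cdot\nabla_x)\Xi+(\delta E_\varepsilon\cdot\nabla_v+Q^*)(\Xi-\xi)\big]dv.$$
Both $\varepsilon|v|\langle\varepsilon v\rangle^{-1}$ and $1-\langle\varepsilon v\rangle^{-1}$ are at most $C(\varepsilon|v|)^{\alpha/2}$, and $|\nabla_v\langle\varepsilon v\rangle^{-1}|\le\varepsilon$. Therefore
$$\|q_0\|_1\le C,\qquad\delta^{-1}(\|q_1\|_1+\|q_2\|_1)\le C(\varepsilon^{\beta_0}+s).$$
By Lemma 2.1(iii), $\delta^{-1}j(\delta E^s)$ equals $j(E)+O(s)$ if $\alpha=1$, and $j'(0)E+O(s+\delta)$ if $\alpha>1$. Inserting this in (4.2) proves the proposition with
$$p=\int(\chi-1)\hat f_\varepsilon dv-\frac{i\varepsilon}{\nu_0}k\cdot\hat q_0,\qquad \nu_0J=\rho_\varepsilon(E_\varepsilon-E)+(E_\varepsilon-E)\cdot\int\nabla_v\xi\,f_\varepsilon dv.$$
In all cases we may take $\beta_1=\min(\beta_0,\theta,\alpha/(d+2),|\alpha-1|)$, omitting the last entry when $\alpha=1$. ∎

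### 4.2 Convergence in a weak norm

**Proposition 4.2.** *Let $w=\rho_\varepsilon-\rho$ and $\beta_2=2\beta_1/(d+10)$. If $\int_0^{T'}\|w\|_\infty dt\le2$, then*
$$\sup_{t\le T'}\|w(t)\|_{\dot H^{-1}}\le C(1+T')\varepsilon^{\beta_2}.$$

*Proof.* Let $R=\varepsilon^{\beta_2}$, so that $\varepsilon^{\beta_1}R^{-d/2-4}=R$. Since $d\ge2$, the function $|k|^{\alpha/2-1}$ is locally square integrable. Hence the inverse Fourier transforms of $\hat\eta_Rp$, $|k|^\alpha\hat\eta_Rp$ and $\hat\eta_R\mathcal R$ are $O(R)$ in $L^2\cap\dot H^{-1}$.

Define $W$ by $\hat W=\hat\eta_R(\hat w+p)$. By Proposition 4.1 and (1.5), $W$ is Lipschitz in time with values in $\dot H^{-1}$. Set $y=\|W\|_{\dot H^{-1}}$. As $w$ is bounded in $L^1\cap L^\infty$ and $w(0)=0$,
$$y(0)\le CR,\qquad\|w\|_{\dot H^{-1}}\le y+CR.$$
The field $u=\mu(E)$ is bounded and Lipschitz, so $\eta_R*(uw)=uW+O_{L^2}(R)$. Subtracting (1.5) from the equation of Proposition 4.1, we obtain
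$$\partial_tW+\kappa(-\Delta)^{\alpha/2}W+\nabla\cdot(uW+\eta_R*J)=O_{\dot H^{-1}}(R).$$
Take the $\dot H^{-1}$ product with $W$. The diffusion term is nonnegative. For $\Psi=\nabla\Delta^{-1}W$ we have $W\Psi=\nabla\cdot(\Psi\otimes\Psi-\frac12|\Psi|^2I)$, and so
$$\Big|\int uW\cdot\Psi\,dx\Big|\le C\|\nabla u\|_\infty y^2.$$
Finally $\|J\|_2\le C\|\rho_\varepsilon\|_\infty\|w\|_{\dot H^{-1}}$. Altogether,
$$y'\le C(\|\rho_\varepsilon\|_\infty+\|\nabla E\|_\infty)\,y+CR.$$
The time integral of the coefficient is bounded independently of $T'$, and Gronwall's lemma concludes. ∎

### 4.3 Conclusion

Set
$$\beta=\frac{\alpha\beta_2}{18(d+2)},\qquad T_1=\varepsilon^{-\beta}.$$
We use a continuity argument. Suppose that on some interval $[0,T']\subset[0,T)$ the strong solution exists and
$$\|\rho_\varepsilon-\rho\|_\infty\le2\varepsilon^\beta,\qquad\|\nabla_xE_\varepsilon\|_\infty\le Z.\tag{4.3}$$
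Both quantities are continuous in time, by interpolation and (2.1), and both inequalities are strict at $t=0$. We show that they hold with right sides divided by $2$, for $\varepsilon$ small independently of $T'$.

By (4.3) and (2.1), hypothesis (H) holds with $B$ independent of $\varepsilon$ and $T'$. Lemma 3.2 and (2.1), with $s$ a high power of $\varepsilon$, give
$$\|\nabla_xE_\varepsilon(t)\|_\infty\le C\|\rho_\varepsilon(t)\|_\infty\log(1/\varepsilon)+\varepsilon.\tag{4.4}$$
This is less than $Z/2$, which improves the second bound.

**Times $t\le T_1$.** We work on $[0,\min(T',T_1)]$, where Proposition 4.2 applies by (4.3). Let
$$r=\varepsilon^{\beta_2/(d+2)}\ge\varepsilon+\tau,\qquad s=r^{\alpha/3},\qquad\varphi=\eta_s*\rho.$$
Then $\|\varphi-\rho\|_\infty\le Cs^{1/2}=C\varepsilon^{3\beta}$. By (1.5), $\|\varphi\|_{C^2}+\|\partial_t\varphi\|_\infty\le Cs^{-2}$. Furthermore,
$$\|\eta_r*(\rho_\varepsilon-\rho)\|_\infty\le Cr^{-1-d/2}\|\rho_\varepsilon-\rho\|_{\dot H^{-1}}\le CT_1\varepsilon^{\beta_2/2}.$$
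Proposition 3.4(i) now yields
$$\|\rho_\varepsilon-\rho\|_\infty\le CT_1\varepsilon^{\beta_2/2}+C\varepsilon^{3\beta}+\ell\varepsilon^{\min(\alpha,1)}+\ell s^{-2}r^\alpha\le C\varepsilon^{2\beta}.\tag{4.5}$$

**Times $t\ge T_1$**, when $T'>T_1$. Since $q>1$, we have $\|\rho(t)\|_\infty\le\varepsilon^\beta/2$ for $t\ge T_1-1$. Let $U$ and $L$ be as in Proposition 3.4(ii), for the times $[T_1-\tau Z,T']$. By (4.3) and (4.4), $U\le3\varepsilon^\beta$ and $L\le\ell\varepsilon^\beta$. By (4.5), $\rho_\varepsilon\le\varepsilon^\beta$ on $[T_1-\tau Z,T_1]$.

Suppose that $U>\varepsilon^\beta$. Then $U$ is also the supremum of $\rho_\varepsilon$ over $[T_1,T']$. Apply Proposition 3.4(ii) with $Cr^{-d}=\varepsilon^\beta/2$ and take the supremum. We get
$$c\,\varepsilon^{\beta(1+\alpha/d)}\le\ell\varepsilon^{2\beta}+\varepsilon.$$
This is false for small $\varepsilon$, since $\alpha<d$ and $\beta<1/2$. So $\rho_\varepsilon$ and $\rho$ both take values in $[0,\varepsilon^\beta]$ at these times.

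Both bounds in (4.3) are thus improved. By the continuation criterion of Section 3.1, the solution exists on $[0,T)$ and satisfies $\|\rho_\varepsilon-\rho\|_\infty\le\varepsilon^\beta$ there. ∎

## 5. Proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* The drift $u=\mu(E)$ satisfies $\nabla\cdot u=c_0\rho\ge0$. Let $n\ge0$ be smooth, with maximum $m$ attained at $\bar x$. As in [CC], for every $r>0$,
$$(-\Delta)^{\alpha/2}n(\bar x)\ge c\int_{|y|>r}\frac{m-n(\bar x+y)}{|y|^{d+\alpha}}dy\ge c\,mr^{-\alpha}-C\|n\|_1r^{-d-\alpha}.$$
Choose $r^d$ to be a large multiple of $\|n\|_1/m$. For the linear equation with mollified drift and datum, this gives $m'\le-cm^{1+\alpha/d}$. Removing the mollification,
$$\|\rho(t)\|_\infty\le C(1+t)^{-d/\alpha}\quad\text{on }[0,T^*).$$
Let $N=\|\rho\|_{C^{1/2}}$. Combining (2.2) with (2.1), for $s=(2+t)^{-2d/\alpha}(2+N)^{-2}$, we obtain
$$\frac d{dt}\log(2+N)\le C(1+t)^{-d/\alpha}\big(\log(2+t)+\log(2+N)\big).$$
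Since $d/\alpha>1$, $N$ is bounded. Hence $T^*=\infty$, $\rho$ is regular on $[0,\infty)$, and Theorem 1.1 applies. ∎

*Proof of Theorem 1.3.* By Theorem 1.1 and (2.1), $\rho_\varepsilon\to\rho$ and $E_\varepsilon\to E$ uniformly. The bounds on $\eta_s*\rho$ in Section 4.3, together with (2.1), show that $\rho$ and $E$ are uniformly continuous in time.

(i) Fix $t_0\ge t_*$ and $x_0$. Put $\rho_0=\rho(t_0,x_0)$, $E_0=E(t_0,x_0)$ and $\bar f=\rho_0F(v,\delta E_0)$. The difference $h=f_\varepsilon-\bar f$ solves
$$(\mathcal D-Q_a+a)h=a(\rho_\varepsilon-\rho_0)M-\delta(E_\varepsilon-E_0)\cdot\nabla_v\bar f.$$
By Lemma 2.1(i), on $[t_0-\tau Z,t_0]$ the right side is bounded by $C(o(1)+\min(1,|x-x_0|^{1/2}))M$, uniformly in $(t_0,x_0)$. Moreover,
$$\min(1,|x-x_0|^{1/2})\le\tau^{1/4}+2\tau^{-3/4}\varphi_0(x),\qquad\varphi_0(x)=\frac{|x-x_0|^2}{1+|x-x_0|^2},$$
and $P_z\varphi_0(x_0)\le\ell\tau$ by Proposition 3.3(b). Duhamel's formula from time $t_0-\tau Z$ and Lemma 3.2 then give
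$$\int|h(t_0,x_0,v)|\,dv\le o(1)+\ell\tau^{1/4}+e^{-aZ}\varepsilon^{-C}.$$
This is the claim for $\alpha=1$. For $\alpha>1$, we also use $\|F(\cdot,\delta E_0)-M\|_1\le C\delta$.

(ii) Let $\pi$ be a weak limit point of the images of $f_\varepsilon\,dt\,dx\,dv$ under $u=v/\delta$. Its $(t,x)$-marginal is at most $\rho\,dt\,dx$. Test the kinetic equation against $\Psi(t,x,v/\delta)$, with $\Psi\in C^1_c((0,T)\times\mathbb R^{2d})$. The $t$ and $x$ derivatives contribute $O(\tau)$, and $Q^\flat$ contributes $O(1/\delta)$ by (1.6). In the limit,
$$\int(\nu_0\Psi-E\cdot\nabla_u\Psi)\,d\pi=\nu_0\iint\rho\,\Psi(t,x,0)\,dx\,dt.$$
By approximation, this extends to all $\Psi$ with compact support in $(t,x)$ such that $\Psi$ and $\nabla_u\Psi$ are bounded and continuous. For $\psi\in C_c^1$, choose
$$\Psi=\int_0^\infty e^{-\nu_0z}\psi(t,x,u+zE)\,dz,$$
which solves $\nu_0\Psi-E\cdot\nabla_u\Psi=\psi$. This identifies $\pi$ and proves the claim. ∎
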